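\documentclass[11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Pset}{\mathsf{P}}
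\newcommand{\Hs}{\mathsf{H}}
\newcommand{\Vs}{\mathsf{V}}
\newcommand{\Ds}{\mathsf{D}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\fto}{\longrightarrow}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\IFl}{IFl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Exceptional sequences of line bundles]{Exceptional sequences of line bundles in Picard rank two and on iterated projective bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on every rational homogeneous variety of Picard rank two, and on every smooth divisor of bidegree $(1,1)$ in a product of two projective spaces, all exceptional sequences of line bundles of maximal length are full. This extends Yang's theorem on $\Fl(1,\ell;\ell+1)$. We prove the same for the projectivization of any vector bundle of rank $n>8\ell^2$ on $\PP^\ell$, except possibly for non-semistable bundles with the Chern classes of $\cO(a)^{\oplus n}$. In the new cases, every such sequence is of Orlov type up to rotations and transpositions. The statement does not extend to all iterated projective bundles: we construct one on which the orthogonal of an exceptional sequence of line bundles is Krah's phantom.
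\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a smooth complex projective variety with $H^\bullet(X,\cO_X)=\C$ and with $K_0(X)$ free of finite rank. Line bundles $L_1,\dots,L_r$ form an \emph{exceptional sequence} if $\Ext^\bullet(L_j,L_i)=0$ whenever $i<j$. The sequence is \emph{full} if it generates the bounded derived category $\Db(X)$. One always has $r\le\rk K_0(X)$, and in the case of equality the sequence has \emph{maximal length}. Full sequences have maximal length. A sequence of maximal length that is not full has a phantom as its orthogonal, that is, a nonzero admissible subcategory with trivial Grothendieck group.

Krah~\cite{Kra24} found such a sequence on the blow-up of $\PP^2$ in ten general points, contrary to a conjecture of Kuznetsov~\cite[Conjecture~1.10]{Kuz14}. In the positive direction, maximal length implies fullness for line bundles on del Pezzo surfaces~\cite{EL16}, on $(\PP^1)^3$~\cite{AA21}, and on smooth projective toric varieties of Picard rank two~\cite{AW24}. Altmann, Hochenegger and Witt took up the problem for projective bundles over $\PP^\ell$ and solved it for $\Fl(1,2;3)$~\cite[Theorem~C]{AHW25}. Yang then solved it for the incidence varieties $\Fl(1,\ell;\ell+1)$ with $\ell\ge3$~\cite{Yan26}.

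The incidence variety is at once a homogeneous variety of Picard rank two, a divisor of bidegree $(1,1)$, and a projective bundle over $\PP^\ell$. We extend Yang's theorem to the whole of the first two classes.

\begin{thmx}\label{thm:A}
Let $X$ be a rational homogeneous variety of Picard rank at most two, or a smooth divisor of bidegree $(1,1)$ in $\PP^\ell\times\PP^n$. Then an exceptional sequence of line bundles on $X$ is full if and only if it has maximal length.
\end{thmx}

The new families here are the flag varieties $\Fl(1,2;\ell+1)$ with $\ell\ge3$, the symplectic flag varieties $\IFl(1,2;2r)$ with $r\ge2$, and the divisors with $2\le\ell<n$. For toric varieties and incidence varieties we use the theorems quoted above. We also use the theorem of Ananyevskiy, Auel, Garibaldi and Zainoulline that $G_2/B$ has no exceptional sequence of line bundles of maximal length~\cite{AAGZ13}.

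In the third class we treat bundles of large rank, with no assumption of homogeneity or genericity.

\begin{thmx}\label{thm:B}
Let $E$ be a vector bundle of rank $n>8\ell^2$ on $\PP^\ell$, where $\ell\ge2$. Assume that $E$ is slope semistable, or that there is no $a\in\Z$ for which $E$ has the Chern classes of $\cO(a)^{\oplus n}$. Then every exceptional sequence of line bundles of maximal length on $\PP(E)$ is full.
\end{thmx}

Call a variety a \emph{tower} if it is obtained from a point by repeatedly projectivizing vector bundles. Every tower has a full exceptional sequence of line bundles~\cite{Orl92}. Each variety in Theorems~\ref{thm:A} and~\ref{thm:B} that carries a sequence of maximal length is a tower, so one might hope for a common generalization to all towers. This is false.

\begin{thmx}\label{thm:C}
There is a tower carrying an exceptional sequence of line bundles that has maximal length and is not full. The orthogonal of this sequence is equivalent to Krah's phantom.
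\end{thmx}

We do not settle the problem for homogeneous varieties of higher Picard rank, nor for all vector bundles on $\PP^\ell$; see Remark~\ref{rem:open}.

\subsection*{Reduction to a descent.}
Line bundles on $\PP(E)\to\PP^\ell$ correspond to points of $\Z^2$, and we call the degree on a fibre the height. The sorting procedure of~\cite{AW24} and~\cite[Section~3]{Yan26} brings a sequence of maximal length into Orlov's standard form, unless it meets two adjacent terms between which the height drops by at least $n=\rk E$. Such \emph{long descents} occur on the incidence variety. We show that they do not occur in any of the new cases.

\subsection*{Counting.}
We divide a sequence into $n$ \emph{layers} according to the height modulo $n$. On the two families of flag varieties, each layer has exactly $\ell+1$ terms, and this makes it too rigid to accommodate a long descent. For an arbitrary bundle, the differences within a layer lie on a plane curve of degree $\ell$ given by the Riemann--Roch theorem. If $n$ is large, a long descent forces this curve to be a union of $\ell$ parallel lines, and that determines the Chern classes of $E$.

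\subsection*{The counterexample.}
We embed the derived category of Krah's surface into that of a tower by means of a locally free kernel. The use of projective bundles to glue categories comes from Orlov~\cite{Orl16}. The complement of the phantom is then generated by exceptional vector bundles. We turn these into line bundles by projectivizing one of them at a time and replacing it by the tautological quotient.

\subsection*{Organization.}
Section~\ref{sec:prelim} sets up the lattice model and lists the relevant homogeneous varieties. In Section~\ref{sec:descents} we deduce Theorems~\ref{thm:A} and~\ref{thm:B} from the absence of long descents, which is proved in Sections~\ref{sec:flags} and~\ref{sec:large}. Section~\ref{sec:tower} contains the proof of Theorem~\ref{thm:C}.

\subsection*{Conventions.}
The ground field is $\C$, and functors between derived categories are derived. The bundle $\PP(E)$ parametrizes lines in the fibres of $E$. Intervals $[a,b]$ are intervals of integers. The coordinates of a point $p$ of the plane are $x(p)$ and $y(p)$, and $y(p)$ is its \emph{height}. A \emph{row} is the set of points of a given height. The \emph{parity} of $p\in\Z^2$ is the parity of $x(p)+y(p)$.

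\section{Preliminaries}\label{sec:prelim}

\subsection{Projective bundles}

Let $E$ be a vector bundle of rank $n\ge2$ on a smooth projective variety $Y$, and let $\pi\colon\PP(E)\to Y$ be its projectivization. Then $\pi_*\cO_\pi(j)$ is $\Sym^jE^\vee$ for $j\ge0$ and vanishes for $-n<j<0$. For each $a\in\Z$, Orlov's formula~\cite{Orl92} gives a semiorthogonal decomposition
\begin{equation}\label{eq:orlov}
\Db(\PP(E))=\gen{\pi^*\Db(Y)\otimes\cO_\pi(a),\dots,\pi^*\Db(Y)\otimes\cO_\pi(a+n-1)}.
\end{equation}

Until the end of Section~\ref{sec:large} the base is $\PP^\ell$ with $\ell\ge2$. We identify $(x,y)\in\Z^2$ with the line bundle $L(x,y)=\pi^*\cO(x)\otimes\cO_\pi(y)$. The anticanonical bundle is $L(u)$ for a point $u$ of height $n$, and $K_0(\PP(E))$ has rank $N=n(\ell+1)$.

\subsection{Cohomology of line bundles}

Put
\[
\Pset=\{d\in\Z^2:\ H^\bullet(\PP(E),L(-d))=0\},\qquad \Hs=\Z\times[1,n-1].
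\]
Then $\Hs\subseteq\Pset$, and the points of $\Pset$ of height $0$ form the set $[1,\ell]\times\{0\}$. Serre duality gives $\Pset=u-\Pset$.

\begin{lemma}\label{lem:curve}
There is a polynomial $Q\in\mathbb Q[x,y]$ of total degree $\ell$ such that
\[
\chi(L(-x,-y))=\frac{(-1)^\ell}{\ell!}\binom{n-1-y}{n-1}Q(x,y),\qquad Q(x,0)=\prod_{s=1}^\ell(x-s).
\]
The curve $Z=\{Q=0\}\subset\C^2$ contains $\Pset\setminus\Hs$ and meets each row in at most $\ell$ points. Every line contained in $Z$ has an equation $x-\nu y=s$ with $s\in[1,\ell]$.
\end{lemma}

\begin{proof}
The Euler characteristic is a polynomial of total degree at most $\ell+n-1$. It vanishes on $\Hs$, so it is divisible by the binomial coefficient. For $y=0$ it equals $\chi(\cO_{\PP^\ell}(-x))$, which gives $Q(x,0)$. In particular $Q$ is monic of degree $\ell$ in $x$. Hence a line in $Z$ is not horizontal, and it meets row $0$ at a root of $Q(x,0)$.
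\end{proof}

We speak of \emph{type A} if $E=T_{\PP^\ell}(-1)$ and $\ell\ge3$. In this case $n=\ell$ and $\PP(E)=\Fl(1,2;\ell+1)$. We speak of \emph{type C} if $\ell\ge3$ is odd and $E=\cO(-1)^\perp/\cO(-1)$ for a symplectic form on $\C^{\ell+1}$. In this case $n=\ell-1$ is even, and $\PP(E)$ is the variety $\IFl(1,2;\ell+1)$ of isotropic flags. Define subsets of $\Z^2$ by
\[
\Vs=[2,n]\times\Z,\qquad \Ds^+=\{x-y=1\},\qquad \Ds^-=\{x+y=n+1\}.
\]

\begin{lemma}\label{lem:bott}
In type A one has $\Pset=\Hs\cup\Vs\cup\Ds^+$. In type C one has $\Pset=\Hs\cup\Vs\cup\Ds^+\cup\Ds^-$.
\end{lemma}

\begin{proof}
We apply the Borel--Weil--Bott theorem. In type A, the point $(x,y)$ lies in $\Pset$ exactly when $(n-x,\,n-1-y,\,n-2,\dots,0)$ has a repeated entry. In type C put $r=n/2+1$. The condition is then that $(r-x,\,r-1-y,\,r-2,\dots,1)$ has a zero entry or two entries of equal absolute value.
\end{proof}

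\subsection{Lattice combinatorics}

We follow the terminology of~\cite{Yan26}. A sequence $(p_1,\dots,p_r)$ in $\Z^2$ is \emph{admissible} if $p_j-p_i\in\Pset$ for all $i<j$, which means that the corresponding line bundles form an exceptional sequence. We call the vectors $p_j-p_i$ with $i<j$ its \emph{differences}. Two points $p,p'$ are \emph{compatible} if $p'-p\in\Pset\cup(-\Pset)$.

\begin{definition}
A \emph{layer} of an admissible sequence is the subsequence of all terms whose heights lie in a given residue class modulo $n$.
\end{definition}

No difference of a layer lies in $\Hs$. A row contains at most $\ell+1$ terms of an admissible sequence, and if it contains $\ell+1$ terms, they are consecutive. As in~\cite{AHW25}, a sequence is of \emph{Orlov type} if it is ordered by height and occupies $n$ consecutive rows, with $\ell+1$ consecutive points in each. Such a sequence is full by~\eqref{eq:orlov} and Beilinson's theorem~\cite{Bei78}.

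\subsection{Symmetries}

A semiorthogonal decomposition $\Db(X)=\gen{\cA,\cB}$ on a smooth projective variety gives rise to two others~\cite{BK89}:
\begin{equation}\label{eq:serre}
\Db(X)=\gen{\cB,\cA\otimes\omega_X^{-1}}=\gen{\cB\otimes\omega_X,\cA}.
\end{equation}
Consequently the \emph{rotation} $(p_1,\dots,p_r)\mapsto(p_2,\dots,p_r,p_1+u)$ preserves admissibility, and the rotated sequence is full exactly when the original one is. The same holds for translation by a lattice vector. It also holds for the \emph{transposition} of two adjacent terms whose difference lies in $\Pset\cap(-\Pset)$.

\subsection{Homogeneous varieties}

The Gram matrix of the Euler form on an exceptional sequence has determinant one. A sequence of maximal length is therefore a $\Z$-basis of $K_0(X)$, and the next lemma limits the varieties that we have to consider. A similar use of representation rings appears in~\cite{AAGZ13} for the three-dimensional quadric.

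\begin{lemma}\label{lem:list}
Let $X$ be a rational homogeneous variety of Picard rank at most two such that $K_0(X)$ is generated by line bundles. Then $X$ is one of
\[
\PP^a,\quad \PP^a\times\PP^b,\quad \Fl(1,\ell;\ell+1),\quad \Fl(1,2;\ell+1),\quad \IFl(1,2;2r),\quad G_2/B .
\]
\end{lemma}

\begin{proof}
Suppose first that $\Pic(X)$ is generated by the very ample bundle $\cO(1)$. Then $K_0(X)$ is spanned by the powers of $t=1-[\cO(-1)]$. Comparing Chern characters, we see that the class of a point is an integer multiple of $t^{\dim X}$. So $X$ has degree one and is a projective space.

Now let $X=G/P$ have Picard rank two, where $G$ is semisimple, simply connected, and acts with finite kernel. Thus two nodes of the Dynkin diagram are marked. Forgetting one mark gives a Zariski locally trivial fibration whose fibre $F$ has Picard rank one. The restriction $K_0(X)\to K_0(F)$ is surjective, so $F$ is a projective space. If $G$ is not simple, then $X$ is the product of the two fibres. If $G$ is simple of rank two, then $X=G/B$ is on the list.

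Let $G$ be simple of rank at least three. Let $L$ be a Levi subgroup of $P$, and let $M$ be its derived group, which is simply connected. Every component of the diagram of $M$ is adjacent to a marked node, so it lies in the diagram of one of the two fibres. A simple group acting transitively on a projective space has type A or C. Hence all simple factors of $M$ have type A or C.

Write $R(\,\cdot\,)$ for the representation ring and $I(\,\cdot\,)$ for its augmentation ideal. By~\cite{Ste75,Pan94}, one has $K_0(X)=R(L)/I(G)R(L)$. The restriction $R(L)\to R(M)$ is surjective and sends one-dimensional representations to $1$. So the group $R(M)/I(G)R(M)$ is generated by $1$, that is,
\begin{equation}\label{eq:ideal}
I(M)=I(G)R(M).
\end{equation}
For a simple root $\alpha$ of $M$ and $U\in R(M)$, put $\delta_\alpha(U)=\frac12\sum_\lambda\langle\lambda,\alpha^\vee\rangle^2$, where $\lambda$ runs over the weights of $U$ with multiplicity. Then $\delta_\alpha(UU')=\delta_\alpha(U)\dim U'+\delta_\alpha(U')\dim U$. Applying~\eqref{eq:ideal} to $U-\dim U$, we find $\widetilde U\in R(G)$ with $\delta_\alpha(U)=\delta_\alpha(\widetilde U)$ for all $\alpha$. On $R(G)$, the function $\delta_\alpha$ is $c_\alpha$ times the integer-valued Dynkin index. Here $c_\alpha=1$ if $\alpha$ is a long root of $G$, and $c_\alpha=2$ otherwise.

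Let $U$ be the standard representation of one simple factor of $M$, and let $\alpha$ be a long simple root of that factor. Then $\delta_\alpha(U)=1$. Hence $\alpha$ is long in $G$ and $\widetilde U$ has Dynkin index one. There is no second factor, because its roots $\beta$ would satisfy $\delta_\beta(U)=0$. The greatest common divisor of the Dynkin indices of the representations of $G$ equals one only in types A and C~\cite[Section~2]{LS97}. So $G$ has type A or C, and the unmarked nodes form a connected diagram containing a long root. The marked nodes are therefore $\{1,2\}$, $\{1,\ell\}$ or $\{\ell-1,\ell\}$ in type $A_\ell$, and $\{1,2\}$ in type $C_r$.
\end{proof}

\section{Descents and the reduction}\label{sec:descents}

\subsection{The descent theorem}

\begin{definition}
A \emph{long descent} of an admissible sequence is an adjacent pair $(p_i,p_{i+1})$ with $y(p_{i+1})\le y(p_i)-n$.
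\end{definition}

\begin{theorem}\label{thm:descent}
In each of the following cases, no admissible sequence of length $N$ contains a long descent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item types A and C;
\item $E^\vee=T_{\PP^\ell}(-1)\oplus\cO^{\oplus(n-\ell)}$ with $n>\ell$;
\item $n>8\ell^2$, and $E$ does not have the Chern classes of $\cO(a)^{\oplus n}$ for any $a\in\Z$.
\end{enumerate}
\end{theorem}

The link with fullness is the following form of the sorting argument from~\cite{AW24,Yan26}.

\begin{lemma}\label{lem:sort}
Suppose that no admissible sequence of length $N$ contains a long descent. Then each such sequence can be brought to Orlov type by rotations and transpositions. In particular, it is full.
\end{lemma}

\begin{proof}
If $y(p_{i+1})<y(p_i)$, then $p_i-p_{i+1}\in\Hs$, so the two terms can be transposed. Thus we can order the sequence by height. Let $m$ be the largest height. As long as the first term has height at most $m-n$, rotate the sequence and order it again. Each round increases the sum of the heights and keeps all heights at most $m$, so the process stops. The $n(\ell+1)$ terms then lie in $n$ consecutive rows, and each of these rows contains $\ell+1$ of them.
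\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}, assuming Theorem~\ref{thm:descent}]
Let $X$ be a homogeneous variety as in Theorem~\ref{thm:A} that carries a sequence of maximal length. Then $X$ appears in Lemma~\ref{lem:list}, and $X\ne G_2/B$ by~\cite{AAGZ13}. The sequence is full by~\cite{Bei78} for $\PP^a$, by~\cite{AW24} for $\PP^a\times\PP^b$, and by~\cite{AHW25,Yan26} for $\Fl(1,\ell;\ell+1)$. The remaining varieties are covered by Theorem~\ref{thm:descent}(a) and Lemma~\ref{lem:sort}.

A smooth divisor of bidegree $(1,1)$ in $\PP^\ell\times\PP^n$, with $\ell\le n$, is defined by a bilinear form of rank $\ell+1$. It is therefore $\PP(E)$ for $E^\vee=T_{\PP^\ell}(-1)\oplus\cO^{\oplus(n-\ell)}$. It is homogeneous if $n=\ell$, and toric of Picard rank two if $n>\ell=1$. In all other cases we apply Theorem~\ref{thm:descent}(b) and Lemma~\ref{lem:sort}.

By Theorem~\ref{thm:descent}(c) and Lemma~\ref{lem:sort}, it remains to prove Theorem~\ref{thm:B} when some twist $E(-a)$ is semistable with vanishing Chern classes. Such a bundle is an iterated extension of unitary flat bundles~\cite[Theorems~1 and~2]{Sim92}, so on $\PP^\ell$ it is trivial. Then $\PP(E)=\PP^\ell\times\PP^{n-1}$, and~\cite{AW24} applies.
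\end{proof}

\subsection{Normalization}

By rotations and a translation, an admissible sequence of length $N$ with a long descent can be brought to the form
\begin{equation}\label{eq:normal}
(0,q,p_3,\dots,p_N),\qquad q=(s,-k),\quad k\ge n .
\end{equation}
The terms $p_3,\dots,p_N$ then lie in $\Pset\cap(q+\Pset)$, while the strips $\Hs$ and $q+\Hs$ are disjoint. To prove Theorem~\ref{thm:descent}, we show that no admissible sequence~\eqref{eq:normal} exists.

\section{Excluding descents on flag varieties and hypersurfaces}\label{sec:flags}

\subsection{The shape of a layer}

In types A and C, Lemma~\ref{lem:bott} shows that every difference $d$ of a layer satisfies
\begin{equation}\label{eq:layer}
x(d)\in[2,n],\qquad\text{or}\qquad d\text{ is odd and }x(d)\equiv1\pmod n .
\end{equation}
In particular, terms of equal parity in a layer appear from left to right, and their first coordinates differ by a number in $[2,n]$.

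\begin{lemma}\label{lem:layer}
In types A and C with $n\ge4$, every layer has at most $\ell+1$ terms. If a layer has $\ell+1$ terms and begins with $0$, then its other terms lie in $[1,n+1]\times\{0,n\}$ and have distinct first coordinates.
\end{lemma}

\begin{proof}
Consider a layer with at least $\ell+1\ge5$ terms. By~\eqref{eq:layer}, no difference has first coordinate $0$ or $-1$. A difference with first coordinate $1$ equals $(1,0)$, or possibly $(1,n)$ in type C. Let $a$ be the leftmost term and $b$ the rightmost term, and put $R=x(b)-x(a)$.

\emph{Step 1: $R\le n+1$.} Suppose that $R\ge n+2$. Then $a$ and $b$ have opposite parities. Let $p\ne a$ be a term of the parity of $a$. It follows $a$, and $x(p)-x(a)\in[2,n]$.

If $b$ precedes $a$, then $x(a-b)$ and $x(p-b)$ are negative, so both are congruent to $1$ modulo $n$. Hence $x(p)-x(a)=n$. If $a$ precedes $b$, then $R\equiv1\pmod n$. Therefore $R\ge2n+1$ and $x(b)-x(p)>n$. By~\eqref{eq:layer}, we get $x(p)-x(a)=n$ if $p$ precedes $b$, and $x(p)-x(a)=2$ if $p$ follows $b$. These two possibilities cannot both occur, because terms of equal parity appear from left to right.

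In either case at most two terms have the parity of $a$. Reversing the sequence and negating its terms preserves admissibility, so the same holds for $b$. The layer then has at most four terms, a contradiction.

\emph{Step 2: type C.} There are at least $n+2$ terms, so there are exactly $n+2$ and their first coordinates are consecutive. They appear from left to right, with steps $(1,0)$ or $(1,n)$. The sum $b-a$ of these steps lies in $\Ds^+\cup\Ds^-$, so it equals $(n+1,n)$ or $(n+1,0)$. This proves the assertion.

\emph{Step 3: type A.} There are at least $n+1$ terms. If their first coordinates are consecutive, they lie in a single row, and the assertion is clear. Otherwise $R=n+1$, exactly one first coordinate is missing, and $b-a=(n+1,n)$. The layer then consists of a run of consecutive points starting at $a$ and a run of consecutive points ending at $b$. Its first term is either $a$ or the left end $c$ of the second run. In the latter case every point $p$ of the first run satisfies $p-c=(1-n,-n)$. So the first run is $\{a\}$, and $n-1=x(c)-x(a)=2$, contrary to $n\ge4$. Hence $a$ is the first term, and the assertion follows.
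\end{proof}

\begin{proposition}\label{prop:n4}
In types A and C with $n\ge4$, there is no admissible sequence~\eqref{eq:normal}.
\end{proposition}

\begin{proof}
Since $N=n(\ell+1)$, Lemma~\ref{lem:layer} shows that every layer has $\ell+1$ terms. The layer of $0$ thus contains at least $n$ terms $p\in[1,n+1]\times\{0,n\}$ with distinct first coordinates. For each of them $y(p-q)\ge n$, so $p-q\in\Vs\cup\Ds^+\cup\Ds^-$.

Suppose that $q\in\Vs\cup\Ds^-$, so that $s\ge2$. At least two of these terms have $x(p)\le3$. For them $x(p-q)\le1$, which forces $p-q\in\Ds^-$. But distinct points of $[1,3]\times\{0,n\}$ have distinct coordinate sums.

Suppose that $q\in\Ds^+$, so that $s=1-k\le1-n$. At least three of these terms have $x(p)\ge2$. For them $x(p-q)\ge n+1$, which forces $p-q\in\Ds^+$. Thus $x(p)-y(p)=2$, and only $p=(2,0)$ satisfies this.
\end{proof}

\subsection{The cases \texorpdfstring{$n=2$ and $n=3$}{n=2 and n=3}}

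\begin{proposition}\label{prop:n2}
On $\IFl(1,2;4)$ there is no admissible sequence~\eqref{eq:normal}.
\end{proposition}

\begin{proof}
Here $n=2$ and $N=8$. For $y\ne1$ we have
\begin{equation}\label{eq:C2}
(x,y)\in\Pset\iff x\in\{2,\ 1+y,\ 3-y\}.
\end{equation}
A difference with two even coordinates has $x=2$, and one with two odd coordinates has $y=1$. So each coset of $2\Z^2$ contains at most two terms, hence exactly two.

Let $z$ be the first term of a given parity. The two terms congruent to $z+(1,1)$ lie in row $y(z)+1$, at distance two from each other. The second term congruent to $z$ lies in an adjacent row. So no term of the parity of $z$ is lower than $z$. Taking $z=0$, we see that $q$ is odd.

Taking $z=q$, we find two terms at distance two in row $1-k$. By~\eqref{eq:C2}, their first coordinates lie in $\{2-k,2,2+k\}$. Hence $k=2$, and $(2,-1)$ is a term. Since $q\in\Pset$ is odd, we get $s\in\{-1,5\}$. The two even terms in row $1$ lie in $q+\Pset$, so their first coordinates lie in $\{s,s+2,s+4\}$. Hence $(s+2,1)$ is a term. It differs from $(2,-1)$ by $(s,2)$, and by~\eqref{eq:C2} neither $(s,2)$ nor $(-s,-2)$ lies in $\Pset$.
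\end{proof}

\begin{proposition}\label{prop:n3}
On $\Fl(1,2;4)$ there is no admissible sequence~\eqref{eq:normal}.
\end{proposition}

\begin{proof}
Here $n=3$ and $N=12$. By~\eqref{eq:layer}, a layer has at most two terms of each parity, so every layer has four terms. Let $T$ be the set of the three nonzero terms in the layer of $0$. Each of them lies in $\Vs\cup\Ds^+$ and in $\{q\}\cup(q+\Pset)$. Their first coordinates are distinct, so at most two lie in $\Vs$.

Consider compatible points $p\in\Vs$ and $p'\in\Ds^+$ whose heights are divisible by $3$, with $y(p)<0$. Their values of $x-y$ differ by at least four, so $|x(p)-x(p')|\in\{2,3\}$. Therefore
\begin{equation}\label{eq:A3}
x(p)=2\text{ and }p'=(4,3),\qquad\text{or}\qquad x(p)=3\text{ and }p'=(1,0).
\end{equation}

\emph{Case $q\in\Vs$.} If $p\in T\cap\Vs$, then $|x(p-q)|\le1$. So $y(p-q)\le2$, and $y(p)<0$. If $p'\in T\cap\Ds^+$, then either $p'-q\in\Vs$ and $p'=(4,3)$, or $p'-q\in\Hs$. The second possibility allows at most one point, and that point has negative height. Thus $T$ meets $\Vs$. By~\eqref{eq:A3}, the only possible point of $T\cap\Ds^+$ is then $(4,3)$. So $T$ consists of $(4,3)$ and two points of $\Vs$. One of the latter has first coordinate $3$, contrary to~\eqref{eq:A3}.

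\emph{Case $q=(1-k,-k)$.} The set $T\cap\Ds^+$ is nonempty, and its points have the form $q+(t,t)$ with $t\in[0,3]$. It does not contain $(4,3)$, and it can contain $(1,0)$ only if $k=3$. If $p\in T\cap\Vs$, then $x(p-q)\ge4$. So either $p-q\in\Ds^+$ and $p=(2,0)$, or $p-q\in\Hs$. The second possibility implies $y(p)<0$ and $3\nmid k$, and it is excluded by~\eqref{eq:A3}. Hence $T\cap\Ds^+$ has at least two points, and $3\mid k$.

Now the points of $\Pset\cap(q+\Pset)$ with height congruent to $1$ modulo $3$ form the three pairs
\[
\{(3,1),(3,1-k)\},\qquad \{(3-k,1),(2-k,1-k)\},\qquad \{(4-k,1),(2,1-k)\}.
\]
The two points of a pair differ by $(0,k)$, $(1,k)$ and $(2-k,k)$, respectively. As $3\mid k$, none of these vectors lies in $\Pset\cup(-\Pset)$. The corresponding layer therefore has at most three terms, a contradiction.
\end{proof}

Propositions~\ref{prop:n4}, \ref{prop:n2} and~\ref{prop:n3} prove Theorem~\ref{thm:descent}(a).

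\subsection{Divisors of bidegree \texorpdfstring{$(1,1)$}{(1,1)}}

\begin{proof}[Proof of Theorem~\ref{thm:descent}\textup{(b)}]
By adjunction, $u=(\ell,n)$. For $j\ge1$, both $\cO$ and $T_{\PP^\ell}(-1)$ are direct summands of $\Sym^jE^\vee$, and $H^{\ell-1}(T_{\PP^\ell}(-\ell-1))\ne0$. So the points of $\Pset$ of negative height have first coordinate in $[1,\ell-1]$. Using $\Pset=u-\Pset$, we obtain
\[
\Pset\subseteq\Hs\cup\big([1,\ell-1]\times\Z\big)\cup\{(\ell,0),(0,n)\}.
\]

Divide an admissible sequence~\eqref{eq:normal} into $\ell$ groups according to the first coordinate modulo $\ell$. Since $s\in[1,\ell-1]$, the terms $0$ and $q$ begin two different groups. The differences within a group lie in $\Hs\cup\{(\ell,0),(0,n)\}$. Thus the heights in a group increase weakly, by at most $n$ in total. If they are distinct, the group has at most $n+1$ terms.

Two terms of a group with equal heights have the form $p$ and $p+(\ell,0)$. Outside $\Hs$, no row of $\Pset$ contains two points at distance $\ell$. Since $\Hs\cap(q+\Hs)=\emptyset$, it follows that $p\in\{0,q\}$. So only the lowest height of a group can be repeated, and it then occurs exactly twice. In that case no term of the group is $n$ rows higher, since it would have to lie directly above both $p$ and $p+(\ell,0)$. Again the group has at most $n+1$ terms. Hence $n(\ell+1)\le\ell(n+1)$, contrary to $n>\ell$.
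\end{proof}

\section{Excluding descents in large rank}\label{sec:large}

In this section $E$ is arbitrary, and $Z$ is the curve of Lemma~\ref{lem:curve}. For terms $p,p'$ of an admissible sequence we have
\begin{equation}\label{eq:onZ}
p\text{ precedes }p'\text{ and }y(p')-y(p)\notin[1,n-1]\quad\Longrightarrow\quad p'-p\in Z .
\end{equation}

\subsection{Rich terms}

Fix an admissible sequence and a linear form $\xi=x-\nu y$. We call the lines $\{\xi=c\}$ \emph{levels}, and put
\[
W=\{c:\ \{\xi=c\}\subseteq Z\}\subseteq[1,\ell],\qquad w=|W|,\qquad e=\ell-w .
\]
Assume that $e\ge1$. Removing the $w$ levels from $Z$ leaves a curve of degree at most $e$. Hence
\begin{equation}\label{eq:level}
\text{if $\{\xi=c\}$ contains more than $e$ points of $Z$, then $c\in W$.}
\end{equation}

\begin{definition}
A \emph{successor} of a term $p$ is a later term $r$ on the same level with $r-p\in\Hs$. A term is \emph{rich} if it has at least $2e$ successors.
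\end{definition}

\begin{lemma}\label{lem:poor}
Every level contains at most $3e$ terms that are not rich.
\end{lemma}

\begin{proof}
Let $r$ be a term on the level of $p$ that is higher than $p$ but is not a successor of $p$. By~\eqref{eq:onZ}, one of the vectors $\pm(r-p)$ lies in $Z\cap\{\xi=0\}$. Distinct terms $r$ give distinct vectors. Since $0\notin W$, there are at most $e$ such terms by~\eqref{eq:level}. So $p$ is rich whenever at least $3e$ terms of its level are higher than $p$.
\end{proof}

\begin{lemma}\label{lem:rich}
A set of rich terms that lies in one layer, but not in one row, has at most $\ell$ elements.
\end{lemma}

\begin{proof}
Suppose that $z_0,\dots,z_\ell$ are rich terms of one layer, listed in the order of the sequence and not all in one row. We claim that for $i<j$,
\begin{equation}\label{eq:claim}
\xi(z_j-z_i)\in W\quad\text{unless $z_i,z_{i+1},\dots,z_j$ all lie in one row.}
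\end{equation}

First let $y(z_j)\ne y(z_i)$, so that these heights differ by at least $n$. If $r$ is $z_j$ or a successor of $z_j$, then $r$ follows $z_i$, and $y(r)-y(z_i)$ is negative or at least $n$. Thus $r-z_i\in Z$, and~\eqref{eq:level} gives the claim.

Now let $y(z_i)=y(z_j)\ne y(z_m)$ with $i<m<j$. By the first case, $\xi(z_i-z_m)$ is negative, so it does not lie in $W$. A successor $r$ of $z_i$ that follows $z_m$ satisfies $r-z_m\in Z$, by the same comparison of heights. By~\eqref{eq:level}, there are at most $e$ such successors. So at least $e$ successors of $z_i$ precede $z_m$, and hence precede $z_j$. Together with $z_i$, they give $e+1$ terms $r$ on one level that precede $z_j$ and are not lower than $z_j$. For each of them $z_j-r\in Z$. Now~\eqref{eq:level} completes the proof of~\eqref{eq:claim}.

A difference within a row lies in $[1,\ell]\times\{0\}$. Hence $\xi(z_j-z_i)\in[1,\ell]$ for all $i<j$, which forces $\xi(z_j-z_i)=j-i$. For each $d\in[1,\ell]$, some string $z_i,\dots,z_{i+d}$ is not contained in a row. So $W=[1,\ell]$ by~\eqref{eq:claim}, contrary to $e\ge1$.
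\end{proof}

\subsection{The count}

\begin{proposition}\label{prop:count}
Suppose that $Z$ is not a union of $\ell$ parallel lines. Then an admissible sequence with at most $\ell$ terms in each row has length at most $\ell n+7\ell^2+2$.
\end{proposition}

\begin{proof}
We may assume that the length exceeds $4\ell^2+2$. Rank the terms by height, breaking ties arbitrarily. Let $T_-$ be the set of the $2\ell^2+1$ lowest terms, $T_+$ the set of the $2\ell^2+1$ highest terms, and $T$ the set of the remaining terms. We must show that $|T|\le\ell n+3\ell^2$.

Call two terms \emph{far} if their heights differ by at least $n$. Let $T'\subseteq T$ consist of the terms that are far from some term of $T$. If $T'$ is empty, then $T$ lies in $n$ rows and we are done. Otherwise every term of $T_-$ is far from every term of $T_+$. Moreover, each term of $T'$ is far from all of $T_-$ or from all of $T_+$.

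\emph{Step 1: the choice of $\xi$.} Cut the sequence at the first place where $\ell^2+1$ terms of one of the sets $T_\pm$ have appeared. This gives a subset $A$ of one of these sets and a subset $A'$ of the other, both of size $\ell^2+1$, such that $A$ precedes $A'$. By~\eqref{eq:onZ}, all the curves $a+Z$ with $a\in A$ contain $A'$. By B\'ezout's theorem, they have a common irreducible component $\Gamma$.

Each translate $\Gamma-a$ is one of the at most $\ell$ components of $Z$, so two of these translates coincide. An irreducible plane curve that is invariant under a nonzero translation is a line. By Lemma~\ref{lem:curve}, $\Gamma$ is therefore a level of a form $\xi=x-\nu y$. For this form $w\ge1$, and $e\ge1$ by hypothesis.

Since $\Gamma-a\subseteq Z$ for all $a\in A$, the set $A$ lies on at most $w$ levels. One of them, say $\{\xi=c\}$, contains more than $\ell^2/w\ge4e$ points of $A$. By~\eqref{eq:level}, we have $\xi(a')\in c+W$ for all $a'\in A'$. So some level also contains more than $4e$ points of $A'$. We have thus found levels $\{\xi=c_\pm\}$ containing more than $4e$ points of $T_\pm$, respectively.

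\emph{Step 2: the estimate.} Let $p\in T'$. For one choice of sign, $p$ is far from more than $4e$ terms on the level $\{\xi=c_\pm\}$. More than $e$ of these terms precede $p$, or more than $e$ of them follow $p$. By~\eqref{eq:onZ} and~\eqref{eq:level}, we get $\xi(p)-c_\pm\in W\cup(-W)$. Hence $T'$ lies on at most $4w$ levels. By Lemma~\ref{lem:poor}, at most $12we\le3\ell^2$ terms of $T'$ are not rich.

Delete these terms from $T$, and consider the remaining terms of $T$ in one layer. If they lie in one row, there are at most $\ell$ of them by hypothesis. Otherwise each of them is far from another one. They then all belong to $T'$ and are rich, so there are at most $\ell$ of them by Lemma~\ref{lem:rich}. Summing over the $n$ layers gives $|T|\le\ell n+3\ell^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descent}\textup{(c)}]
Suppose that an admissible sequence~\eqref{eq:normal} exists. Every row misses $\Hs$ or $q+\Hs$. So the terms of $(p_3,\dots,p_N)$ in a given row all lie on $Z$ or all lie on $q+Z$, and there are at most $\ell$ of them. If Proposition~\ref{prop:count} applies, it gives $n(\ell+1)-2\le\ell n+7\ell^2+2$. Then $n\le7\ell^2+4\le8\ell^2$, a contradiction.

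Hence $Q=\prod_{c=1}^\ell(\xi-c)$ for some form $\xi=x-\nu y$. If $\nu\in\Z$, then setting $y=-1$ in Lemma~\ref{lem:curve} gives $\chi(E^\vee(-x))=n\,\chi(\cO(-\nu-x))$ for all $x$. Thus $E$ has the class of $\cO(\nu)^{\oplus n}$ in $K_0(\PP^\ell)$, which is excluded.

Finally, let $\nu\notin\Z$. We have $q\in Z$, and the later terms lie on $Z\cup(q+Z)$. So $\xi$ is integral on every term $p$, that is, $\nu y(p)\in\Z$. The point $u-(1,0)$ of height $n$ lies in $\Pset\setminus\Hs\subseteq Z$, so $\nu n\in\Z$ as well. Therefore no term has height congruent to $1$ modulo $n$. Each of the other $n-1$ layers has at most $\ell+1$ terms, because $\xi$ maps its differences into $[1,\ell]$. The sequence then has fewer than $N$ terms, a contradiction.
\end{proof}

This finishes the proofs of Theorems~\ref{thm:A} and~\ref{thm:B}.

\section{A non-full sequence on a tower}\label{sec:tower}

By~\eqref{eq:orlov}, a tower has a full exceptional sequence of line bundles. After a twist, this sequence begins with any prescribed line bundle, or ends with it. By~\eqref{eq:serre}, any component of a semiorthogonal decomposition can be moved to the front, at the cost of twisting other components by a line bundle. We use both facts without further comment. We write $\Phi_\cK$ for the Fourier--Mukai functor with kernel $\cK$.

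\subsection{From vector bundles to line bundles}

\begin{proposition}\label{prop:reduce}
Let $Y$ be a tower with a semiorthogonal decomposition whose components are a category $\cP$ and exceptional vector bundles $G_1,\dots,G_r$, in some order. Then some tower over $Y$ has a semiorthogonal decomposition whose components are a category equivalent to $\cP$ and line bundles.
\end{proposition}

\begin{proof}
We use induction on $\sum_i(\rk G_i-1)$. Suppose that $G=G_i$ has rank $g\ge2$, and move it to the front. Let $\pi\colon\PP(G)\to Y$ be its projectivization, and apply~\eqref{eq:orlov} with $a=1-g$. In the last component, use the pullback of the given decomposition. In the other components, use full sequences of line bundles, the last of which ends with $\cO_\pi(-1)$.

Now $\cO_\pi(-1)$ and $\pi^*G$ are adjacent, and
\[
\Ext^\bullet(\cO_\pi(-1),\pi^*G)=H^\bullet(Y,G^\vee\otimes G)=\C
\]
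is spanned by the tautological inclusion. A left mutation replaces this pair by the pair $(\pi^*G/\cO_\pi(-1),\ \cO_\pi(-1))$. The quotient is an exceptional vector bundle of rank $g-1$, so the sum has decreased by one.
\end{proof}

\subsection{Locally free kernels}

\begin{lemma}\label{lem:plane}
There are a tower $Y$ and a vector bundle $\cK$ on $\PP^2\times Y$ such that $\Phi_\cK\colon\Db(\PP^2)\to\Db(Y)$ is fully faithful, and its image together with some line bundles forms a semiorthogonal decomposition of $\Db(Y)$.
\end{lemma}

\begin{proof}
Suppose that $(Y,\cK)$ has these properties, except that $\cK$ is only a coherent sheaf flat over $\PP^2$. An example is $(\PP^2,\cO_\Delta)$, where $\cO_\Delta$ has local projective dimension two. We construct a new pair in which this dimension has dropped by one. Doing so twice proves the lemma.

Put $Y'=Y\times\PP^1$, with projections $\pi\colon Y'\to Y$ and $f\colon\PP^2\times Y'\to\PP^2$. Let $\widetilde\cK$ be the pullback of $\cK$ to $\PP^2\times Y'$. Put $L=M^{-1}\boxtimes\cO(-1)$, where $M$ is a sufficiently ample line bundle on $Y$. Then $\cN=f_*(\widetilde\cK\otimes L^{-1})$ is a vector bundle in degree zero, and the evaluation map is surjective. Define $\cK'$ by
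\[
0\fto\cK'\fto\cN\boxtimes L\fto\widetilde\cK\fto0 .
\]
The sheaf $\cK'$ is flat over $\PP^2$, has smaller local projective dimension, and satisfies $f_*(\cK'\otimes L^{-1})=0$. So in the functorial triangle
\[
\Phi_{\cK'}(A)\fto\Phi_{\cN\boxtimes L}(A)\fto\pi^*\Phi_\cK(A)
\]
the first term lies in $L^\perp$ and the second in $\gen L$. Thus $\Phi_{\cK'}[1]$ is $\pi^*\Phi_\cK$ followed by the left mutation through $L$.

In the decomposition $\Db(Y')=\gen{\Db(Y)\boxtimes\cO(-1),\pi^*\Db(Y)}$, let the first component end with $L$, and let the second begin with the image of $\pi^*\Phi_\cK$. Mutating this image through $L$ shows that $(Y',\cK')$ has the required properties.
\end{proof}

\begin{proposition}\label{prop:surface}
Let $\beta\colon S\to\PP^2$ be the blow-up of distinct points $z_1,\dots,z_m$. There are a tower $X$ and a vector bundle $\cM$ on $S\times X$ such that $\Phi_\cM\colon\Db(S)\to\Db(X)$ is fully faithful, and its image together with some line bundles forms a semiorthogonal decomposition of $\Db(X)$.
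\end{proposition}

\begin{proof}
\emph{Step 1: the tower.} Take $(Y,\cK)$ from Lemma~\ref{lem:plane}, and write $\Phi=\Phi_\cK$. The objects $K_i=\Phi(\cO_{z_i})$ are vector bundles on $Y$. Their common rank $g$ is at least two, since $\Ext^1(K_i,K_i)\ne0$ and $H^1(Y,\cO_Y)=0$. Put
\[
\rho\colon X=\PP(K_1^\vee)\times_Y\dots\times_Y\PP(K_m^\vee)\fto Y .
\]
On $X$ there are tautological sequences $0\to F_i\to\rho^*K_i\to H_i\to0$, where $H_i$ is a line bundle and $\rho_*F_i=0$.

By~\eqref{eq:orlov}, $\Db(X)$ is generated by the categories $\cB_a=\rho^*\Db(Y)\otimes H_1^{a_1}\otimes\dots\otimes H_m^{a_m}$ with $a\in[0,g-1]^m$. Moreover $\Ext^\bullet(\cB_a,\cB_b)=0$ if $b_i<a_i$ for some $i$. So we may order these categories by $\sum a_i$, and those with $\sum a_i=1$ are mutually orthogonal. Let $\cB_0$ end with the image of $\rho^*\Phi$, and let $\rho^*\Db(Y)\otimes H_i$ begin with $H_i$. By orthogonality, we can move $H_1,\dots,H_m$ next to $\cB_0$. Thus
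\[
\cA=\gen{\rho^*\Phi\,\Db(\PP^2),H_1,\dots,H_m}
\]
together with some line bundles forms a semiorthogonal decomposition of $\Db(X)$.

\emph{Step 2: the kernel.} Let $C_i\subset S$ be the exceptional curves, and put $C=\sum C_i$. The restriction of $(\beta\times\rho)^*\cK\otimes\cO_S(C)$ to the divisor $C_i\times X$ is $\cO_{C_i}(-1)\boxtimes\rho^*K_i$. Define $\cM$ by
\begin{equation}\label{eq:M}
0\fto\cM\fto(\beta\times\rho)^*\cK\otimes\cO_S(C)\fto\bigoplus_i\cO_{C_i}(-1)\boxtimes H_i\fto0 .
\end{equation}
As an elementary modification of a vector bundle along disjoint smooth divisors, $\cM$ is locally free. Restricting~\eqref{eq:M} to $C_i\times X$ gives
\begin{equation}\label{eq:Mres}
0\fto\cO_{C_i}\boxtimes H_i\fto\cM|_{C_i\times X}\fto\cO_{C_i}(-1)\boxtimes F_i\fto0 .
\end{equation}
Put $\Psi=\Phi_\cM$. We have $\beta_*\cO_S(C)=\cO_{\PP^2}$ and $\beta_*\cO_{C_i}(-1)=0$. Hence~\eqref{eq:M} and~\eqref{eq:Mres} yield
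\[
\Psi\beta^*\simeq\rho^*\Phi,\qquad \Psi(\cO_{C_i})\simeq H_i,\qquad \Psi(\cO_{C_i}(-1)[1])\simeq F_i .
\]

\emph{Step 3: full faithfulness.} By the blow-up formula~\cite{Orl92} and~\eqref{eq:serre},
\[
\Db(S)=\gen{\beta^*\Db(\PP^2),\cO_{C_1},\dots,\cO_{C_m}},
\]
where the $\cO_{C_i}$ are exceptional and mutually orthogonal. The functor $\Psi$ maps each component equivalently onto the corresponding component of $\cA$. It remains to check that $\Psi$ is bijective on $\Ext^\bullet(\beta^*A,\cO_{C_i})$ for $A\in\Db(\PP^2)$.

The Koszul resolution of $\cO_{z_i}$ gives a triangle
\[
\cO_{C_i}(-1)[1]\fto\beta^*\cO_{z_i}\fto\cO_{C_i}.
\]
The functor $\Psi$ is bijective on $\Ext^\bullet(\beta^*A,\beta^*\cO_{z_i})$, because $\beta^*$ and $\rho^*\Phi$ are fully faithful. Both $\Ext^\bullet(\beta^*A,\cO_{C_i}(-1))$ and $\Ext^\bullet(\rho^*\Phi(A),F_i)$ vanish by adjunction. The required bijectivity follows from the triangle. Thus $\Psi$ is an equivalence onto $\cA$.
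\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

\begin{proof}
Let $S$ be the blow-up of $\PP^2$ in ten general points. By~\cite[Theorem~1.1]{Kra24}, there is a semiorthogonal decomposition $\Db(S)=\gen{\cP,L_1,\dots,L_{13}}$ in which the $L_j$ are line bundles, $\cP\ne0$ and $K_0(\cP)=0$. Take $X$ and $\cM$ from Proposition~\ref{prop:surface}, and twist the decomposition of $\Db(S)$ by a sufficiently ample line bundle. Since $\cM$ is locally free, Serre vanishing and base change show that every $\Phi_\cM(L_j)$ is then a vector bundle.

So $\Db(X)$ has a semiorthogonal decomposition consisting of a copy of $\cP$ and exceptional vector bundles. By Proposition~\ref{prop:reduce}, some tower has a decomposition consisting of a copy of $\cP$ and line bundles. These line bundles form an exceptional sequence whose orthogonal is equivalent to $\cP$. The sequence has maximal length because $K_0(\cP)=0$, and it is not full because $\cP\ne0$.
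\end{proof}

\begin{remark}\label{rem:open}
The tower constructed above has large Picard rank, and the construction does not produce a homogeneous example. Our arguments leave open whether maximal length implies fullness for line bundles on all rational homogeneous varieties. For projective bundles over $\PP^\ell$, they leave open the bundles of rank at most $8\ell^2$ that are neither split nor covered by Theorem~\ref{thm:A}, and the non-semistable bundles with the Chern classes of $\cO(a)^{\oplus n}$. We have not tried to optimize the bound $8\ell^2$. Neither hypothesis of Theorem~\ref{thm:descent}(c) can simply be omitted, since long descents occur on $\Fl(1,\ell;\ell+1)$ and on $\PP^\ell\times\PP^{n-1}$.
\end{remark}

\end{document}
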